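# Byzantine Sequential Change Detection with Dependent Sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Byzantine sequential change detection, a fusion center must detect a disruption from the reports of $K$ sensors, up to $M$ of which are controlled by an adversary. For independent observations, the optimal first-order delay is known to be that of a network in which $2M$ sensors have been erased. We solve the first-order problem for sensors that observe a common dynamical system, so that their observations are dependent in both space and time. We show that the optimal worst-case delay is either linear in the expected time to false alarm, $\gamma$, or equivalent to $(\log\gamma)/\mathcal I$, where $\mathcal I$ is a divergence rate between causal attacks. A single rule is optimal for every post-change model and every corrupt subset. When the pre-change observations are white, $\mathcal I$ is the erasure rate plus a transfer entropy. For stable linear Gaussian systems, it is the value of a log-determinant semidefinite program. Thus the erasure principle fails under dependence: a change that is invisible to every set of $K-2M$ sensors may be detectable with logarithmic delay, even if the adversary knows the entire past and present of the system.

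## 1. Introduction

Consider a fusion center that receives a report from each of $K$ sensors at every time, and must announce a disruption soon after it occurs while keeping false alarms rare. When all reports can be trusted, asymptotically optimal rules are available even if the affected sensors are unknown [1, 2].

Bayraktar and Lai [3] introduced a Byzantine version of this problem, in which one sensor is controlled by an adversary. Fellouris, Bayraktar and Lai [4] allowed $M$ corrupt sensors and an unknown set $\mathcal B$ of honest sensors affected by the change. Under a worst-case form of Lorden's criterion [5], their best rule has delay equivalent to $\log\gamma/((|\mathcal B|-M)I)$. Here $I$ is the Kullback–Leibler number of one sensor and $\gamma$ is the expected time to false alarm. They conjectured that this is optimal, and Huang, Huang and Lin [6] proved it.

When all honest sensors are affected, the adversary therefore erases $2M$ sensors: the $M$ that it controls, and $M$ others that the fusion center cannot rule out as corrupt. The same count appears in Byzantine hypothesis testing [7] and in the secure estimation of noiseless linear systems [8, 9].

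The detection results above assume that the observations are independent across sensors and over time. Sensors that watch the same physical process satisfy neither assumption. Change detection with dependent data is well developed in the absence of an adversary [10, 11], but to our knowledge the optimal delay was not known for any Byzantine model with temporal dependence.

A natural guess is that $2M$ sensors are again erased. This turns out to be wrong. An honest sensor may be able to *predict* the next readings of other sensors in a way that is possible only after the change. Before the change, an adversary who cannot see the future is unable to imitate this. A suspect sensor can therefore still supply evidence.

We make three contributions. First, we determine the optimal first-order delay for a class of Markov environments that includes hidden Markov models and linear Gaussian systems (Theorem 2). The family of possible corrupt sets is arbitrary, and the adversary may see anything from the honest readings alone to the full state. The delay is governed by a number $\mathcal I$, which we call the *Byzantine information*. It is equivalent to $(\log\gamma)/\mathcal I$ when $0<\mathcal I<\infty$, and it is of order $\gamma$ when $\mathcal I=0$.

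Second, when the pre-change readings are white, we show that $\mathcal I$ exceeds the erasure rate by exactly the transfer entropy [12] from the suspect sensors to the remaining honest ones (Theorem 3). The ratio of the two rates can be arbitrarily large, or infinite.

Third, for linear Gaussian systems with arbitrary stable dynamics before and after the change, we express $\mathcal I$ as a finite-dimensional convex program (Theorem 4). Whether logarithmic delay is possible is then a semidefinite feasibility problem.

Causality of the attacker has been exploited before in secure estimation [13], and dynamic watermarking [14] tests sensors with an injected secret signal. No signal is injected here. Directed information is known to be the error exponent for testing causal influence without an adversary [15]. Our fixed-sample result is closest to the adversarial Stein lemma of Brandão, Harrow, Lee and Peres [16], where each sample is drawn from a fixed convex set of laws on a finite alphabet; see also [17]. Our sets of laws involve a hidden state, and they are closed neither under products nor under permutations of time.

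Section 2 formulates the problem. Section 3 treats a fixed-sample version, and Section 4 the sequential one. Section 5 computes the Byzantine information, and Section 6 concludes. Two technical lemmas are proved in the Appendix.

As for notation, $[K]=\{1,\dots,K\}$ and $x_{s:t}=(x_s,\dots,x_t)$. A superscript $A\subseteq[K]$ selects the sensors in $A$. We write $\mathcal L(\cdot)$ for a law, $D(\cdot\|\cdot)$ for Kullback–Leibler divergence, and $x\sim y$ if $x/y\to1$. We use the standard inequalities
$$
\mathsf E_Q[\phi]\le D(Q\|P)+\log \mathsf E_P[e^\phi],\qquad Q(E)\log\frac1{P(E)}\le D(Q\|P)+\log2. \tag{1.1}
$$

## 2. Problem formulation

All spaces are standard Borel and all maps are measurable. The environment is a Markov chain $(Z_t)_{t\ge0}$, and the *reading* $Y_t^k$ of sensor $k$ is a fixed function of $Z_t$. Sensor noise is thus part of the state.

Let $\Theta$ be a finite set of post-change models, and let $0\notin\Theta$ label the pre-change model. For $\theta\in\Theta\cup\{0\}$, the *$\theta$-chain* has invariant law $\mu_\theta$ and transition kernel $f_\theta(z,z')\mu_\theta(dz')$. The state starts from $\mu_0$, follows the $0$-chain up to an unknown time $\nu\ge0$, and follows the $\theta$-chain afterwards, for an unknown $\theta\in\Theta$. We denote by $\lambda$ the law of $Y_t=(Y_t^1,\dots,Y_t^K)$ under $\mu_0$.

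The corrupt set is an unknown member of a given family $\mathscr M$ of subsets of $[K]$, for example all subsets of size at most $M$. An adversary who controls $A\in\mathscr M$ observes a *view* $V_t^A$. This is a fixed function of $Z_t$ that determines the honest readings $Y_t^{A^c}$. The choice $V_t^A=Y_t^{A^c}$ gives the adversary of [4], while $V_t^A=Z_t$ gives one who knows the entire past and present.

The fusion center receives the *reports*
$$
X_t^{A^c}=Y_t^{A^c},\qquad X_t^A=\pi_t(U,V^A_{1:t}), \tag{2.1}
$$
which take values in the same spaces as the readings. Here $U$ is an independent uniform seed, and $\pi=(\pi_t)$ is the adversary's *strategy*. We set
$$
\mathcal F_t=\sigma(X_{1:t}),\qquad \mathcal H_t=\sigma(X_{1:t},Z_{0:t}),\qquad \mathcal G_t=\sigma(U,Z_{0:t}).
$$

A detection rule is an $(\mathcal F_t)$-stopping time $T\ge1$. A *scenario* is a pair $(\theta,B)\in\Theta\times\mathscr M$. The worst-case delay in this scenario and the worst-case expected time to false alarm are
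$$
\mathcal J_{\theta,B}[T]=\sup_{\nu,\pi}\ \operatorname{ess\,sup}\ \mathsf E_\nu^{\theta,B,\pi}\big[(T-\nu)^+\mid\mathcal H_\nu\big],
\qquad
\mathcal A[T]=\min_{A\in\mathscr M}\inf_\pi \mathsf E_\infty^{A,\pi}[T].
$$
The goal is to minimize $\mathcal J_{\theta,B}$ over $\mathcal C_\gamma=\{T:\mathcal A[T]\ge\gamma\}$, for all scenarios at once. Conditioning on $\mathcal F_\nu$ instead of $\mathcal H_\nu$ is discussed in Remark 1.

We call the model *linear Gaussian* if $Z_t\in\mathbb R^d$ and the $\theta$-chain is
$$
Z_t=F_\theta Z_{t-1}+b_\theta+e_t,\qquad e_t\ \text{i.i.d. } N(0,\Omega_\theta), \tag{2.2}
$$
where $F_\theta$ has spectral radius less than one and $\Omega_\theta$ is positive definite. In this case we also require that the readings be disjoint groups of coordinates of $Z_t$, and that $V_t^A=H_AZ_t$ with $H_A$ of full row rank.

The following conditions are assumed throughout.

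- **(C1)** For every $\theta\in\Theta\cup\{0\}$, we have $0<f_\theta<\infty$ and $\mu_\theta\ll\mu_0$.
- **(C2)** For every $q<\infty$, there is an $\ell$ such that the $\ell$-step density $f_0^{(\ell)}$ belongs to $L^q(\mu_0\otimes\mu_0)$.
- **(C3)** Either every post-change chain is uniformly ergodic, or the model is linear Gaussian.

They hold in each of the following cases.

1. The readings are i.i.d. in time, with arbitrary dependence across sensors and $\mu_\theta\ll\mu_0$. Here $Z_t=Y_t$ and $f_\theta\equiv1$. This includes the model of [4].
2. The readings follow a hidden Markov model with finitely many hidden states and positive transition probabilities, and in each hidden state the post-change emission law is absolutely continuous with respect to the pre-change one. Here $f_\theta$ is bounded away from $0$ and $\infty$.
3. The model is linear Gaussian. Here (C2) holds because $\log f_0^{(\ell)}$ is a quadratic polynomial whose coefficients vanish as $\ell\to\infty$.

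## 3. The fixed-sample setup

In this section we fix $\theta\in\Theta$ and two sets $A,B$. We test "no change, and $A$ is corrupt" against "model $\theta$, and $B$ is corrupt".

### 3.1 Notation

Let $\mathcal P_n$ be the set of laws of $X_{1:n}$ when $Z_{0:n}$ is a stationary $0$-chain, $A$ is corrupt, and the strategy may use $Z_0$ in addition to the variables in (2.1). Define $\mathcal Q_n$ in the same way from $\theta$ and $B$. Set
$$
D_n=\inf\{D(Q\|P):Q\in\mathcal Q_n,\ P\in\mathcal P_n\}.
$$

We often use the following *restart property*. Suppose that $Z_{s:s+n}$ is a stationary $0$-chain, and that $W$ is conditionally independent of it given $Z_s$. If each $X_t^A$ is a function of $(W,Z_s,V^A_{s+1:t})$, then $\mathcal L(X_{s+1:s+n})\in\mathcal P_n$. Indeed, $W$ can be generated from $Z_s$ and the seed. If the law of $Z_{s:s+n}$ is only within $\epsilon$ of the stationary law in total variation, then $\mathcal L(X_{s+1:s+n})$ is within $\epsilon$ of a member of $\mathcal P_n$. The same statements hold for $\mathcal Q_n$.

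### 3.2 Preliminary results

Both lemmas below are proved in the Appendix. The first provides a score for one block of reports.

**Lemma 1.** *The infimum $D_n$ is attained by a pair $(Q_n,P_n)$. For every $h<D_n$ there is a bounded function $\phi$ of $X_{1:n}$ such that*
$$
\sup_{P\in\mathcal P_n}\mathsf E_P[e^\phi]\le1,\qquad \inf_{Q\in\mathcal Q_n}\mathsf E_Q[\phi]>h.
$$

The second allows us to combine the scores of separated blocks. It is an adversarial form of the hypermixing inequality of [18].

**Lemma 2.** *For every $p>1$ there are $\ell\ge1$ and $C\ge1$ with the following property. Let $Z$ be a stationary $0$-chain, and let $0\le s_j<t_j$, $1\le j\le N$, satisfy $s_{j+1}\ge t_j+\ell$. Let $\psi_j>0$ be $\mathcal G_{t_j}$-measurable. Suppose that $\mathsf E[L\psi_j]\le1$ for every $\mathcal G_{s_j}$-measurable $L\ge0$ with $\mathsf E[L\mid Z_{s_j}]=1$. Then*
$$
\mathsf E\Big[\prod_{j=1}^N\psi_j^{1/p}\Big]\le C^N.
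$$

We also record a consequence of (C2). Let $q>1$ have conjugate exponent $q'$, choose $\ell$ as in (C2), and put $C=\|f_0^{(\ell)}\|_q$. For the stationary $0$-chain,
$$
\big\|\mathsf E[u(Z_t)\mid Z_s]\big\|_q\le C\,\|u(Z_t)\|_{q'},\qquad s\ge t+\ell. \tag{3.1}
$$
For $s=t+\ell$ this is Hölder's inequality. For larger $s$ it follows from the Markov property and Jensen's inequality.

### 3.3 The optimal error exponent

When $D_n<\infty$, we write $L_n=\log(dQ_n/dP_n)$.

**Theorem 1.** *The limit*
$$
\mathcal I=\mathcal I(\theta,A,B)=\lim_{n\to\infty}D_n/n
$$
*exists in $[0,\infty]$. Moreover:*

*(i) If $0<r<\mathcal I$, there are sets $E_n$ such that $\sup_{\mathcal P_n}P(E_n)\le e^{-rn}$ for large $n$, and $\inf_{\mathcal Q_n}Q(E_n)\to1$.*

*(ii) If $\mathcal I=0$, then $\sup_nD_n<\infty$.*

*(iii) If $0<\mathcal I<\infty$, then $\mathsf E_{Q_n}|L_n/n-\mathcal I|\to0$.*

*Proof.* Fix $p>1$, with $\ell,C$ from Lemma 2. Fix $m\ge1$ and $h<D_m$, with $\phi$ from Lemma 1. Put $N=\lfloor n/(m+\ell)\rfloor$, $s_j=(j-1)(m+\ell)$, and
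$$
\phi_j=\phi(X_{s_j+1:s_j+m}),\qquad E_n=\Big\{\sum_{j=1}^N\phi_j\ge Nh\Big\}.
$$

Under the first hypothesis, reweighting by an $L$ as in Lemma 2 preserves the law of $Z_{s_j}$ and the Markov evolution after $s_j$. The restart property therefore gives $\mathsf E[Le^{\phi_j}]\le1$. By Lemma 2 and Markov's inequality,
$$
\sup_{P\in\mathcal P_n}P(E_n)\le\exp\{-N(h/p-\log C)\}. \tag{3.2}
$$

Under the second hypothesis, extend the stationary chain to negative times. Let $w$ be the essential infimum of $\mathsf E[\phi(X_{1:m})\mid Z_{\le0}]$ over all nonrandomized strategies that use $(Z_{\le0},V^B_{1:t})$ at time $t$. Two such strategies can be pasted along any event in $\sigma(Z_{\le0})$. Hence $w$ is a decreasing limit of such conditional expectations, and the restart property gives $\mathsf E[w]>h$.

Now fix any strategy and any value of its seed. Then $\mathsf E[\phi_j\mid Z_{\le s_j}]\ge w_j$, where $w_j$ is $w$ shifted by $s_j$. Since $f_\theta>0$, the chain is ergodic under the shift by $m+\ell$, so $N^{-1}\sum_jw_j\to\mathsf E[w]$ almost surely. The variables $\phi_j-\mathsf E[\phi_j\mid Z_{\le s_j}]$ are martingale differences bounded by $2\|\phi\|_\infty$. Since the $w_j$ do not depend on the strategy, Chebyshev's inequality yields
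$$
\inf_{Q\in\mathcal Q_n}Q(E_n)\to1. \tag{3.3}
$$

Combining (1.1), (3.2) and (3.3), and letting $h\uparrow D_m$, we obtain
$$
\liminf_{n\to\infty}\frac{D_n}n\ge\frac{D_m/p-\log C}{m+\ell}\qquad\text{for every } m. \tag{3.4}
$$
Take the upper limit in $m$, and then let $p\downarrow1$. This shows that $\mathcal I$ exists. Choosing $p,m,h$ with $(h/p-\log C)/(m+\ell)>r$ proves (i). If $\mathcal I=0$, then (3.4) gives $D_m\le p\log C$, which proves (ii).

For (iii), let $0<r'<r<\mathcal I$ and take $E_n$ from (i). Then
$$
Q_n(L_n\le r'n)\le Q_n(E_n^c)+e^{r'n}P_n(E_n)\to0.
$$
Also $\mathsf E_{Q_n}[L_n^-]\le1$, because $Q_n(L_n\le-x)\le e^{-x}$. It follows that $\mathsf E_{Q_n}[(L_n/n-\mathcal I)^-]\to0$. Since $\mathsf E_{Q_n}[L_n/n]=D_n/n\to\mathcal I$, the expectation of the positive part vanishes too. ∎

Part (iii) is a strong converse. Comparing the lower tail of a log-likelihood ratio with its mean is in the spirit of [19].

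## 4. The sequential setup

We define the *Byzantine information* of a scenario by
$$
\mathcal I_{\theta,B}=\min_{A\in\mathscr M}\mathcal I(\theta,A,B).
$$

### 4.1 The proposed procedure

We first make the tests of Theorem 1 effective from every initial state.

**Lemma 3.** *Let $0<r<\mathcal I(\theta,A,B)$. There are sets $E_n=E_n(\theta,A,B)$ and numbers $\epsilon_n\to0$ such that, for large $n$, we have $\sup_{\mathcal P_n}P(E_n)\le e^{-rn}$ and*
$$
\mathsf P_\nu^{\theta,B,\pi}(X_{t+1:t+n}\notin E_n\mid\mathcal G_t)\le\epsilon_n\qquad\text{for all }\pi\text{ and all } t\ge\nu.
$$

*Proof.* Let $E_n'$ be the sets of Theorem 1(i) for an exponent in $(r,\mathcal I(\theta,A,B))$, and put $s=\lceil\sqrt n\rceil$. In the uniformly ergodic case, take $E_n=\{X_{s+1:n}\in E'_{n-s}\}$. Both claims then follow from the restart property.

In the linear Gaussian case, write $F=F_\theta$ and $S=(A\cup B)^c$. For a set $J$ of sensors, let $O_Jz=((Fz)^J,\dots,(F^dz)^J)$. By the Cayley–Hamilton theorem and stability, there are $c<\infty$ and $\varrho<1$ such that
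$$
|(F^iz)^J|\le c\varrho^i|O_Jz|,\qquad i\ge1. \tag{4.1}
$$
Let $\hat z=O_{B^c}^+X_{1:d}^{B^c}$, where $+$ denotes the pseudoinverse. For $i>s$, obtain $\tilde X_i$ from $X_i$ by subtracting $(F^i\hat z)^k$ from the report of each $k\in A\setminus B$. Define
$$
E_n=\{|X^S_{1:d}|>n\}\cup\{\tilde X_{s+1:n}\in E'_{n-s}\}.
$$
Under $P\in\mathcal P_n$, the first event has probability at most $e^{-c'n^2}$ for some $c'>0$ and large $n$. Moreover, $\tilde X$ is produced by another strategy on $A$. This proves the first claim.

For the second, condition on $\mathcal G_t$, relabel $t$ as $0$, and let $Z_0=z$. Then $Z_i=F^iz+Z_i^\circ$, where $Z^\circ$ is the $\theta$-chain started at the origin. We may restrict attention to the event $|Z^\circ_{1:d}|\le n$, whose probability tends to one and does not depend on $z$. If $|O_Sz|>2n$, the first event in $E_n$ occurs.

Suppose instead that $|O_Sz|\le2n$. Since also $|O_{B^c}(z-\hat z)|\le n$, inequality (4.1) shows that $\tilde X_i^{B^c}$ consists of the corresponding coordinates of $\tilde Z_i=Z_i^\circ+\delta_i$, where $\delta_i$ is $\mathcal G_d$-measurable and $|\delta_i|\le3cn\varrho^i$. Given $\mathcal G_d$, the Gaussian law of $\tilde Z_s$ converges to $\mu_\theta$, and the later innovations are shifted by vectors whose sum of squares tends to zero. So the law of $\tilde Z_{s:n}$ is within $o(1)$ of the stationary law in total variation, uniformly in $z$.

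Finally, $Z_i-\tilde Z_i$ is $\mathcal G_d$-measurable. Given $\mathcal G_d$, observing $H_BZ_i$ is thus equivalent to observing $H_B\tilde Z_i$. The restart property, applied to $\tilde Z$, completes the proof. ∎

For each scenario with $\mathcal I_{\theta,B}>0$, choose $0<r_{\theta,B}<\mathcal I_{\theta,B}$. Using Lemma 3 with this exponent, set
$$
n_{\theta,B}=\Big\lceil\frac{\log(2\gamma|\Theta||\mathscr M|)}{r_{\theta,B}}\Big\rceil,\qquad E_{\theta,B}=\bigcap_{A\in\mathscr M}E_{n_{\theta,B}}(\theta,A,B).
$$
The proposed rule stops as soon as one scenario wins against every explanation of the recent reports that involves no change:
$$
T_\gamma=\lceil2\gamma\rceil\wedge\min_{(\theta,B):\,\mathcal I_{\theta,B}>0}\ \inf\{t\ge n_{\theta,B}:X_{t-n_{\theta,B}+1:t}\in E_{\theta,B}\}. \tag{4.2}
$$

### 4.2 A lower bound

Fix $\theta,A,B$ with $\mathcal I=\mathcal I(\theta,A,B)<\infty$, and fix strategies that produce $P_n$ and $Q_n$. These strategies use $Z_0$, which a real adversary may not know, so we modify them.

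For $0\le s<n$, the *block attack* on $A$ draws from its seed a fictitious stationary path $Z_{0:s}$ of the $0$-chain. It then follows the strategy of $P_n$, treating the next $n-s$ true views as $V^A_{s+1:n}$. Let $P^z$ be the law of the resulting $n-s$ reports when the true state starts at $z$ and follows the $0$-chain. Define the block attack on $B$ and the law $Q^z$ in the same way, using $Q_n$ and the $\theta$-chain.

The concatenation of the fictitious path and the true one has density
$$
\Lambda_z^\vartheta=\frac{f_\vartheta(z,Z_{s+1})}{f_\vartheta(Z_s,Z_{s+1})},\qquad\vartheta\in\{0,\theta\},
$$
with respect to the stationary law of $Z_{0:n}$. Under that law, $\Lambda_z^\vartheta$ is positive, has mean one, and has a distribution that does not depend on $s$ or $n$. In particular, $P^z$ and $Q^z$ are equivalent, respectively, to the laws $\bar P$ and $\bar Q$ of $X_{s+1:n}$ under $P_n$ and $Q_n$.

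**Lemma 4.** *Let $\epsilon,\delta\in(0,1)$. There are $c>0$ and a set $G$ of states, with $\mu_0(G^c)\le\delta$, such that the following holds. For every large $n$ there is an $s\le\epsilon n$ such that, for all $z,z'\in G$ and all events $E$,*
$$
Q^{z'}(E)\ge\epsilon\quad\Longrightarrow\quad P^z(E)\ge c\,e^{-(1+\epsilon)\mathcal In}.
$$

*Proof.* Let $\mathsf P$ be the joint law of $(U,Z_{0:n},X_{1:n})$ underlying $P_n$, and let $d\mathsf R=e^{L_n}d\mathsf P$. Under $\mathsf R$ the reports have law $Q_n$, and $D(\mathsf R\|\mathsf P)=D_n$.

We first choose $s$. Let $\chi_t$ be the density of the $\mathsf R$-law of $(Z_t,Z_{t+1})$ with respect to its $\mathsf P$-law, and let $\Delta_t=\mathsf E_{\mathsf R}[\log\chi_t]$. Apply Lemma 2 with $p=2$ and
$$
s_j=(j-1)(\ell+1),\quad t_j=s_j+1,\quad\psi_j=(1+\chi_{s_j})/2,\quad N=\lfloor\epsilon n/(\ell+1)\rfloor.
$$
By (1.1),
$$
\frac12\sum_{j=1}^N(\Delta_{s_j}-\log2)\le D_n+N\log C.
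$$
Since $D_n=O(n)$, there is an $s\le\epsilon n$ for which $\Delta_s$ is at most a constant $\Delta$ that does not depend on $n$.

Next we choose $G$. Take $a$ so large that
$$
G_1=\{z:\mathsf E[\Lambda_z^\theta;\ \Lambda_z^\theta>a]\le\epsilon/2\}
$$
satisfies $\mu_0(G_1^c)\le\delta/2$, where the expectation is under the stationary $\theta$-chain. Put $\epsilon'=\epsilon/(6a)$, and take $\kappa\in(0,1)$ with $\Delta+\log2\le\epsilon'\log(1/\kappa)$. Then take $c_0>0$ so small that
$$
G_0=\{z:\mathsf P(\Lambda_z^0<c_0)\le\kappa\}
$$
satisfies $\mu_0(G_0^c)\le\delta/2$. Let $G=G_0\cap G_1$.

If $z'\in G_1$ and $Q^{z'}(E)\ge\epsilon$, then $\epsilon\le a\bar Q(E)+\epsilon/2$, so $\mathsf R(E)=\bar Q(E)\ge3\epsilon'$. If $z\in G_0$, then (1.1), applied to the laws of $(Z_s,Z_{s+1})$, gives $\mathsf R(\Lambda_z^0<c_0)\le\epsilon'$.

Finally, there is a constant $h$ such that, with $h_n=(1+\epsilon)\mathcal In+h$, we have $\mathsf R(L_n>h_n)\le\epsilon'$ for large $n$. For $\mathcal I>0$ this follows from Theorem 1(iii). For $\mathcal I=0$ it follows from Theorem 1(ii) and $\mathsf E_{\mathsf R}[L_n^+]\le D_n+1$. Therefore
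$$
P^z(E)\ge c_0e^{-h_n}\,\mathsf R(E,\ \Lambda_z^0\ge c_0,\ L_n\le h_n)\ge c_0\epsilon'e^{-h_n}.\qquad∎
$$

To cause a false alarm, the adversary will repeat the block attack on $A$. There are two difficulties. Failed attacks might reveal that $A$ is corrupt, and the event of no alarm might push the state outside $G$. The next proof deals with both.

**Lemma 5.** *For every $\epsilon\in(0,1)$ there are $C_\epsilon$ and $n_\epsilon$ such that, for all $n\ge n_\epsilon$ and all rules $T$,*
$$
\mathcal J_{\theta,B}[T]\le(1-\epsilon)^2n\quad\Longrightarrow\quad\mathcal A[T]\le C_\epsilon\,n\,e^{(1+\epsilon)\mathcal In}.
$$

*Proof.* Take $\ell,C$ from (3.1) with $q=3$, and choose $\delta$ with $(1+C)^2(2\delta)^{2/3}\le1/2$. Apply Lemma 4 and put $n'=n-s$. We may assume that $n'\ge\ell$. Divide time into cycles with endpoints $\nu_j=j(n'+1)$, $j\ge0$.

*Step 1: two strategies.* An adversary who controls $J\in\{A,B\}$ makes a *neutral* report by drawing $X_t^J$ from $\lambda(\cdot\mid Y_t^{J^c})$. Let $\rho_J$ be the law of $(Z_t,X_t)$ under a neutral report when $Z_t$ has law $\mu_0$. Its second marginal is $\lambda$. By (C1), a neutral report before the change gives $(Z_t,X_t)$ a conditional law, given the past, that is equivalent to $\rho_J$.

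Let $\bar P_t,\bar Q_t$ be the marginals of $\bar P,\bar Q$ on the first $t$ reports. By the Lebesgue decomposition, there is a $\bar Q_t$-null set $\Xi_t$ outside which $\bar P_t\ll\bar Q_t$. Consider the following pre-change strategies, which use fresh randomness in each cycle.

- The strategy $\pi^A$ runs the block attack on $A$. If its $t$-th report would put the reports of the cycle in $\Xi_t$, it instead reports neutrally from that step to the end of the cycle. The last report of each cycle is always neutral.
- The strategy $\pi^B$ runs the block attack on $B$ for a number of steps chosen uniformly from $\{0,\dots,n'\}$, and then reports neutrally to the end of the cycle.

Let $\omega=\sum_{t=0}^{n'}\bar Q_t\otimes\lambda^{\otimes(n'-t)}$. Consider the first $n'$ reports of a cycle together with its final pair $(Z,X)$. Under $\pi^A$, their conditional law given the preceding cycles is absolutely continuous with respect to $\omega\otimes\rho_A$. Under $\pi^B$, it dominates $\omega\otimes\rho_B$, because $\mu_\theta\ll\mu_0$.

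From now on write $\mathsf P=\mathsf P_\infty^{A,\pi^A}$. For $j\ge1$, draw an auxiliary state $Z'_{\nu_j}$ from $\rho_B(\cdot\mid X_{\nu_j})$. Through the neutral report, it is obtained from $Z_{\nu_j}$ by a fixed kernel that preserves $\mu_0$. Obtain $Z_0'$ from $Z_0$ by the same kernel. The preceding paragraph shows that
$$
\mathcal L_{\mathsf P}(X_{1:\nu_j},Z'_{\nu_j})\ \ll\ \mathcal L_{\mathsf P_\infty^{B,\pi^B}}(X_{1:\nu_j},Z_{\nu_j}). \tag{4.3}
$$

*Step 2: an alarm in one cycle.* Let $E_j$ be the set of continuations of $X_{1:\nu_j}$, of length $n'$, on which $T\le\nu_j+n'$. Suppose that $B$ is corrupt, the change occurs at $\nu_j$, and the adversary uses $\pi^B$ followed by a complete block attack. By the definition of the delay, almost surely on $\{T>\nu_j\}$,
$$
n'\big(1-Q^{Z_{\nu_j}}(E_j)\big)\le\mathcal J_{\theta,B}[T]\le(1-\epsilon)n'.
$$
By (4.3), it follows that $Q^{Z'_{\nu_j}}(E_j)\ge\epsilon$ holds $\mathsf P$-almost surely on $\{T>\nu_j\}$.

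This inequality remains true after we delete from $E_j$ the continuations with an initial segment in some $\Xi_t$. On the remaining continuations, $\pi^A$ does not abandon its attack. Let $\mathcal R_j=\{Z_{\nu_j}\in G,\ Z'_{\nu_j}\in G\}$ and $\beta=ce^{-(1+\epsilon)\mathcal In}$. Lemma 4 gives
$$
\mathsf P(\nu_j<T\le\nu_{j+1})\ge\beta\,\mathsf P(T>\nu_j,\ \mathcal R_j). \tag{4.4}
$$

*Step 3: the state stays in $G$.* Fix $N$ and put $\tau=\sum_{j=0}^N\mathsf P(T>\nu_j)\ge1$. With $\nu_{-1}=-1$, let $u$ and $\bar u$ be the $\mu_0$-densities of
$$
\frac1\tau\sum_{j=0}^N\mathsf P(T>\nu_j,\ Z_{\nu_j}\in\cdot)\qquad\text{and}\qquad\frac1\tau\sum_{j=0}^N\mathsf P(T>\nu_{j-1},\ Z_{\nu_j}\in\cdot).
$$
Both are bounded, $u\le\bar u$, and $\|u\|_1=1$. Moreover, $\bar u$ is at most $1$ plus the density obtained by running the chain from $u$ for $n'+1$ steps. By (3.1) and interpolation,
$$
\|\bar u\|_3\le1+C\|u\|_{3/2}\le1+C\|\bar u\|_3^{1/2},
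$$
so $\|\bar u\|_3\le(1+C)^2$. The function $g(z)=\mathsf P(\mathcal R_0^c\mid Z_0=z)$ takes values in $[0,1]$ and has integral at most $2\delta$. Hence
$$
\frac1\tau\sum_{j=0}^N\mathsf P(T>\nu_j,\ \mathcal R_j^c)\le\int\bar ug\,d\mu_0\le(1+C)^2(2\delta)^{2/3}\le\frac12.
$$
Summing (4.4) now gives $\tau\le2/\beta$. Letting $N\to\infty$, we conclude that $\mathcal A[T]\le\mathsf E[T]\le2(n'+1)/\beta$. ∎

### 4.3 The optimal asymptotic performance

**Theorem 2.** *There are rules $T_\gamma\in\mathcal C_\gamma$ such that the following holds for every scenario $(\theta,B)$ as $\gamma\to\infty$.*

*(i) If $0<\mathcal I_{\theta,B}<\infty$, then*
$$
\mathcal J_{\theta,B}[T_\gamma]\ \sim\ \inf_{T\in\mathcal C_\gamma}\mathcal J_{\theta,B}[T]\ \sim\ \frac{\log\gamma}{\mathcal I_{\theta,B}}.
$$

*(ii) If $\mathcal I_{\theta,B}=0$, then for some $c>0$ and all large $\gamma$,*
$$
c\gamma\le\inf_{T\in\mathcal C_\gamma}\mathcal J_{\theta,B}[T]\le\mathcal J_{\theta,B}[T_\gamma]\le2\gamma+1.
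$$

*(iii) If $\mathcal I_{\theta,B}=\infty$, then $\mathcal J_{\theta,B}[T_\gamma]=o(\log\gamma)$.*

*Proof.* Consider the rule (4.2) with $\gamma$ large. Suppose there is no change, and fix any corrupt set and strategy. By the restart property and Lemma 3, each window belongs to $E_{\theta,B}$ with probability at most $1/(2\gamma|\Theta||\mathscr M|)$. Thus $\mathsf P(T_\gamma\le t)\le t/(2\gamma)$ for all $t$, and
$$
\mathsf E[T_\gamma]\ge\sum_{t\ge0}\Big(1-\frac t{2\gamma}\Big)^+\ge\gamma.
$$

After a change in a scenario with $\mathcal I_{\theta,B}>0$, each successive disjoint window of length $n_{\theta,B}$ triggers an alarm with conditional probability $1-o(1)$, uniformly in the past. Hence
$$
\mathcal J_{\theta,B}[T_\gamma]\le(1+o(1))\frac{\log\gamma}{r_{\theta,B}}.
$$
There are finitely many scenarios, so we may let every $r_{\theta,B}$ increase to $\mathcal I_{\theta,B}$ sufficiently slowly with $\gamma$. Together with $T_\gamma\le\lceil2\gamma\rceil$, this gives all the upper bounds.

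For the lower bounds, choose $A$ attaining $\mathcal I_{\theta,B}$. Given $T\in\mathcal C_\gamma$ with finite delay, apply Lemma 5 with $n=\max\{n_\epsilon,\lceil\mathcal J_{\theta,B}[T]/(1-\epsilon)^2\rceil\}$. We obtain
$$
\gamma\le C_\epsilon\,n\exp\{(1+\epsilon)\mathcal I_{\theta,B}\,n\}.
$$
This proves (ii). Letting $\gamma\to\infty$ and then $\epsilon\to0$ proves (i). ∎

**Remark 1.** Suppose that the $f_\theta$ are bounded away from $0$ and $\infty$, as in the i.i.d. and finite hidden Markov cases. Then Theorem 2 also holds when the delay is conditioned on $\mathcal F_\nu$, as in [4]. The upper bounds are immediate. For the lower bounds, $G_1$ may be taken to be the whole state space. Step 2 then needs only one state $z'$ with $Q^{z'}(E_j)\ge\epsilon$, and a bound on the $\mathcal F_\nu$-conditional delay provides one.

## 5. Computation of the Byzantine information

Fix $\theta,A,B$, and let $S=(A\cup B)^c$ be the set of sensors that are honest under both hypotheses. The *erasure rate* is
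$$
\mathcal E=\lim_{n\to\infty}\frac1nD\big(\mathcal L_\theta(Y^S_{1:n})\,\|\,\mathcal L_0(Y^S_{1:n})\big),
$$
computed for the stationary chains. The limit exists by Theorem 1, applied with both corrupt sets equal to $S^c$.

Data processing gives $\mathcal I(\theta,A,B)\ge\mathcal E$. Adversaries who saw $Y^S_{1:n}$ in advance would attain equality, since each could sample the readings it has to forge from the conditional law under the other hypothesis. Any gap is therefore due to causality.

### 5.1 White pre-change readings

**Theorem 3.** *Suppose that, under the $0$-chain, $Y_t$ is independent of $Z_{t-1}$. Then, for any views of the adversary,*
$$
\mathcal I(\theta,A,B)=\mathsf E\,D\big(\mathcal L(Y_1^S\mid Y^{B^c}_{\le0})\,\|\,\lambda^S\big)=\mathcal E+I\big(Y_1^S;\,Y_{\le0}^{A\setminus B}\mid Y^S_{\le0}\big), \tag{5.1}
$$
*where the expectation and the conditional mutual information refer to the stationary $\theta$-chain.*

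*Proof.* Let $i_t=\mathsf E\,D(\mathcal L(Y_t^S\mid Y^{B^c}_{1:t-1})\|\lambda^S)$. Under every $P\in\mathcal P_n$, the report $X_t^S$ has law $\lambda^S$ and is independent of $X_{1:t-1}$. The chain rule, data processing and convexity give, for every $Q\in\mathcal Q_n$,
$$
D(Q\|P)\ge\sum_{t=1}^n\mathsf E_Q\,D\big(\mathcal L_Q(X_t^S\mid X_{1:t-1})\,\|\,\lambda^S\big)\ge\sum_{t=1}^ni_t.
$$

For the reverse inequality, let the adversary on $B$ draw $X_t^B$ from $\lambda(\cdot\mid Y_t^S)$. Let the adversary on $A$ draw $X_t^{A\cap B}$ from $\lambda(\cdot\mid Y_t^{A^c})$. Independently, let it draw $X_t^{A\setminus B}$ from the post-change law of $Y_t^{A\setminus B}$ given $(Y_t^S,Y^{B^c}_{1:t-1})$, evaluated at the corresponding reports. The law of $X_t^{A\cup B}$ given $(X_t^S,X_{1:t-1})$ is then the same under both hypotheses, and the divergence equals $\sum_ti_t$.

Thus $D_n=\sum_{t\le n}i_t$. By stationarity and the continuity of divergence along increasing $\sigma$-fields, $i_t$ increases to the first expression in (5.1). The same argument gives $\mathcal E=\mathsf E\,D(\mathcal L(Y_1^S\mid Y^S_{\le0})\|\lambda^S)$. The second expression then follows from the chain rule. ∎

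**Remark 2.** The last term in (5.1) is the transfer entropy from $A\setminus B$ to $S$. When $A$ and $B$ are disjoint sets of size $M$, only $K-2M$ readings are scored, but they are predicted from all $K-M$ honest sensors.

If the post-change readings are also i.i.d., the transfer entropy vanishes and $\mathcal I_{\theta,B}=\min_AD(\mathcal L_\theta(Y^S_1)\|\lambda^S)$. For the model of [4] this equals $(|\mathcal B|-M)^+I$, so Theorem 2 recovers the result of [6].

### 5.2 Linear Gaussian systems

Consider the model (2.2). In steady state, the adversary on $A$ has the Kalman filter $\eta_t=\mathsf E[Z_t\mid V^A_{\le t}]$ under the $0$-chain. The adversary on $B$ has the filter $\xi_t=\mathsf E[Z_t\mid V^B_{\le t}]$ under the $\theta$-chain. They satisfy
$$
\eta_t=F_0\eta_{t-1}+b_0+G_0w_t,\qquad\xi_t=F_\theta\xi_{t-1}+b_\theta+G_\theta v_t, \tag{5.2}
$$
where the normalized innovations $w_t$ and $v_t$ are standard Gaussian white noises. In this subsection $G_0$ and $G_\theta$ denote the gains. Explicitly, $G_0=\Sigma H_A^\top(H_A\Sigma H_A^\top)^{-1/2}$ with $\Sigma=\operatorname{Cov}(Z_1\mid V^A_{\le0})$, and $G_\theta$ is defined analogously. The honest readings are $\eta_t^{A^c}$ and $\xi_t^{B^c}$, respectively.

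The filters started from a known $Z_0$ satisfy (5.2) with deterministic time-varying gains. By stability, these gains converge to $G_0$ and $G_\theta$ [20, Ch. 4].

We now define a one-step problem. Consider square-integrable random vectors $\xi,\eta,v,w$, of the dimensions in (5.2), and $m,m'\in\mathbb R^{2d}$. Put
$$
\xi'=F_\theta\xi+b_\theta+G_\theta v,\qquad\eta'=F_0\eta+b_0+G_0w,
$$
$$
\zeta=(\xi,\eta),\qquad\zeta'=(\xi',\eta'),\qquad x=(\xi'^{B^c},\eta'^{A^c}).
$$
Write $a\perp b$ if $\mathsf E[ab^\top]=0$. We impose four constraints:

- **(a)** $\mathsf E[vv^\top]$ is the identity matrix, and $v\perp(1,\xi,m)$.
- **(b)** $\mathsf E|\xi'^S-\eta'^S|^2=0$.
- **(c)** $\zeta'-m'\perp(1,m,m',x)$.
- **(d)** $(1,\zeta',m')$ and $(1,\zeta,m)$ have the same second-moment matrix.

One may think of $m$ and $m'$ as successive public estimates of the two filters. The constraints are linear equations in the second-moment matrix $\Pi\succeq0$ of $(1,\xi,\eta,v,w,m,m')$, whose first entry is $1$.

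Let $\Gamma(\Pi)$ be the error covariance of the best linear estimate of $w$ from $(1,\eta,m)$, which is a Schur complement in $\Pi$. Define
$$
\Phi(\Pi)=\tfrac12\big(\mathsf E|w|^2-\dim w-\log\det\Gamma(\Pi)\big).
$$
This function is convex and lower semicontinuous. Indeed, $-\log\det\Gamma$ is the supremum, over linear estimates, of minus the log-determinant of the second-moment matrix of the error, and that matrix is linear in $\Pi$.

**Theorem 4.** *In the linear Gaussian model,*
$$
\mathcal I(\theta,A,B)=\min\{\Phi(\Pi):\Pi\succeq0\text{ satisfies (a)–(d)}\}.
$$

*Proof. Lower bound.* First, $D_n=O(n)$. To see this, let both adversaries report independent standard Gaussian noise. The two laws are then Gaussian, with uniformly bounded coordinate means and with covariance eigenvalues in a fixed compact subset of $(0,\infty)$.

Realize $Q_n$ with its filter $\xi_t$ and innovations $v_t$, started from $\xi_0=Z_0$. Realize $P_n$ similarly with $\eta_t$ and $w_t$. Couple the two systems by first generating $(\xi_0,v_{1:n},X_{1:n})$ under the post-change model, and then drawing $(\eta_0,w_{1:n})$ from its pre-change conditional law given $X_{1:n}$. Since $Q_n\ll P_n$, we have almost surely
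$$
\xi_t^{B^c}=X_t^{B^c},\qquad\eta_t^{A^c}=X_t^{A^c}. \tag{5.3}
$$

In this coupling, the law of $(\eta_0,w_{1:n},X_{1:n})$ has divergence $D_n$ from its pre-change law. Under the latter, $w_t$ is standard Gaussian and independent of $\mathcal K_{t-1}=\sigma(\eta_0,w_{1:t-1},X_{1:t-1})$. The chain rule gives
$$
D_n\ge D(\mathcal L(\eta_0)\|\mu_0)+\sum_{t=1}^nc_t,\qquad c_t=\mathsf E\,D\big(\mathcal L(w_t\mid\mathcal K_{t-1})\,\|\,N(0,\mathrm{Id})\big). \tag{5.4}
$$
By (1.1) with quadratic $\phi$, we get $\mathsf E|\eta_0|^2+\sum_t\mathsf E|w_t|^2=O(n)$. With $\zeta_t=(\xi_t,\eta_t)$, stability then gives $\sum_t\mathsf E|\zeta_t|^2=O(n)$.

Put $m_t=\mathsf E[\zeta_t\mid X_{1:t}]$, and let $\Pi_t$ be the second-moment matrix of $(1,\xi_{t-1},\eta_{t-1},v_t,w_t,m_{t-1},m_t)$. The pair $(\eta_{t-1},m_{t-1})$ is $\mathcal K_{t-1}$-measurable, and Gaussian laws maximize entropy for given second moments. Hence $c_t\ge\Phi(\Pi_t)$.

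Choose $t_0\in[\sqrt n,2\sqrt n]$ and $t_1\in[n-\sqrt n,n]$ with $\mathsf E|\zeta_{t_i}|^2=O(\sqrt n)$. Let $\bar\Pi_n$ be the average of $\Pi_t$ over $t_0<t\le t_1$. These matrices are bounded, so they have a limit point $\Pi$. We check that it is feasible.

Constraint (a) holds for each $\Pi_t$, because $v_t$ is independent of $(\xi_{t-1},X_{1:t-1})$. Constraints (b) and (c) hold for $\Pi_t$ with the gains at time $t$, by (5.3) and the definition of $m_t$. They hold for $\Pi$ because the gains converge and $t_0\to\infty$. For (d), the differences of successive second-moment matrices of $(1,\zeta_t,m_t)$ telescope, and their average is $O(n^{-1/2})$.

Finally, (5.4), convexity and lower semicontinuity give $\Phi(\Pi)\le\lim D_n/n$.

*Upper bound.* Let $\Pi$ be feasible with $\Phi(\Pi)<\infty$, and realize it by jointly Gaussian vectors. All conditional laws below refer to these vectors. We construct three processes.

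In the first, $(\xi_t,v_t)$ is the steady-state post-change filter. Draw $m_0$ from $\mathcal L(m\mid\xi=\xi_0)$. At time $t$, draw $(m_t,x_t)$ from $\mathcal L(m',x\mid\xi,m,v)$, evaluated at $(\xi_{t-1},m_{t-1},v_t)$. By (a) and (d), $\xi$ has the stationary law of the filter, so $(\xi_0,m_0)$ has the law of $(\xi,m)$.

The adversary on $B$ can run this process, since it can simulate $V^B_{\le0}$ given $Z_0$. By (b), $x_t$ defines reports for all sensors outside $A\cap B$, and these agree with the honest readings on $B^c$. Reporting zero on $A\cap B$ gives a law in $\mathcal Q_n$.

In the second process, which is auxiliary, $(\eta_0,m_0)$ has the law of $(\eta,m)$. At time $t$, draw $(w_t,m_t,x_t)$ from $\mathcal L(w,m',x\mid\eta,m)$, evaluated at $(\eta_{t-1},m_{t-1})$, and update $\eta_t$ by (5.2).

We claim that $(m_{0:n},x_{1:n})$ has the same law in these two processes. By (c) and Gaussianity, $\mathcal L(\zeta'\mid m,m',x)=\mathcal L(\zeta'\mid m')$. By (d), this is the same kernel as $\mathcal L(\zeta\mid m)$. Induction on $t$, using (a) for the first process, now shows the following. Given $(m_{0:t},x_{1:t})$, the variable $\xi_t$ in the first process has law $\mathcal L(\xi\mid m=m_t)$, and $\eta_t$ in the second has law $\mathcal L(\eta\mid m=m_t)$. In both, the next pair $(m_{t+1},x_{t+1})$ therefore has conditional law $\mathcal L(m',x\mid m=m_t)$. This proves the claim.

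The third process differs from the second only in that $(\eta_t,w_t)$ is the steady-state pre-change filter. We keep the kernels that generate $m_0$ from $\eta_0$, and $(m_t,x_t)$ from $(\eta_{t-1},m_{t-1},w_t)$.

The two laws of $\eta_0$ are equivalent Gaussian laws. Indeed, each is stationary for (5.2), driven by noise with a positive definite conditional covariance, namely $\Gamma(\Pi)$ or the identity. So each has support $(\mathrm{Id}-F_0)^{-1}b_0+\sum_{j\ge0}\operatorname{range}(F_0^jG_0)$. It follows that the second and third processes have equivalent laws up to time $n$. By the chain rule, the divergence of the second from the third is $O(1)+n\Phi(\Pi)$.

The adversary on $A$ can run the third process, again reporting zero on $A\cap B$, which gives a law in $\mathcal P_n$. By the claim and data processing, $D_n\le O(1)+n\Phi(\Pi)$. ∎

Log-determinant programs and the averaging of second moments over time have been used for other causal Gaussian problems in [21, 22].

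**Corollary 1.** *In the linear Gaussian model, the optimal delay in scenario $(\theta,B)$ is of order $\gamma$ if and only if, for some $A\in\mathscr M$, there is a $\Pi\succeq0$ that satisfies (a)–(d) and*
$$
\mathsf E[ww^\top]=\mathrm{Id},\qquad w\perp(1,\eta,m).
$$
*Otherwise it is of order $\log\gamma$.*

*Proof.* For Gaussian vectors, $\Phi(\Pi)=\mathsf E\,D(\mathcal L(w\mid\eta,m)\|N(0,\mathrm{Id}))$. This vanishes exactly under the displayed conditions. Now apply Theorems 2 and 4. ∎

### 5.3 Two examples

Both examples are linear Gaussian, with one post-change model, $\mathscr M=\{A:|A|\le M\}$ and $|B|=M$. The adversary may observe the full state.

**Example 1 (a common signal in noise).** Let $W_t$ be a centered stationary Gaussian autoregression of order one, with coefficient $a$, $0<|a|<1$, and variance $\sigma^2$. The sensors read independent standard Gaussian noise before the change, and $W_t$ plus this noise afterwards. Assume that $K>2M$.

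The error variance $v_j$ in predicting $W_t$ from the past of $j$ sensors is the positive solution of
$$
v_j=\frac{a^2v_j}{1+jv_j}+(1-a^2)\sigma^2.
$$
Theorem 3 gives
$$
\mathcal I_{\theta,B}=\tfrac12\Big[(K-2M)\sigma^2-\log\big(1+(K-2M)\,v_{K-M}\big)\Big].
$$
The erasure rate is the same expression with $v_{K-2M}$ in place of $v_{K-M}$.

For $K=21$, $M=10$, $a^2=1/2$ and $\sigma^2=0.1$, the two rates are about $0.0163$ and $0.0059$. More generally, let $K=2M+1$ and $M\to\infty$. Then $v_{K-M}\to(1-a^2)\sigma^2$, so the limit of $\mathcal I_{\theta,B}$ is at least $a^2\sigma^2/2$. The erasure rate does not depend on $M$ and is $O(\sigma^4)$ as $\sigma\to0$. The ratio of the two rates is therefore unbounded.

**Example 2 (a change invisible to any $K-2M$ sensors).** Let $K=3$, $M=1$ and $Y_t^k=(\alpha_t^k,\beta_t^k)$. Let all $\alpha_t^k$ and $e_t^k$ be independent standard Gaussians, and fix $0<\rho<1$. Before the change, $\beta_t^k=e_t^k$. Afterwards,
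$$
\beta_t^k=\frac\rho{\sqrt2}\sum_{j\ne k}\alpha^j_{t-1}+\sqrt{1-\rho^2}\,e_t^k.
$$
Each sensor on its own reads standard Gaussian white noise in both regimes, so the erasure rate is zero. However, the past of one other sensor reduces the conditional variance of $\beta_t^k$ to $1-\rho^2/2$. By Theorems 2 and 3,
$$
\inf_{T\in\mathcal C_\gamma}\mathcal J_{\theta,B}[T]\sim\frac{2\log\gamma}{-\log(1-\rho^2/2)}.
$$

## 6. Conclusions

We determined the optimal first-order delay of Byzantine change detection when the sensors observe a common Markov environment. The answer is a divergence rate between two causal attacks, one that simulates the change and one that conceals it. For observations that are independent in time, it reduces to the erasure of $2M$ sensors. Under temporal dependence it can be much larger, and it can be positive when the erasure rate is zero.

Several questions remain. For general hidden Markov models with memory before the change, we describe the Byzantine information only as a limit of convex programs. The rule (4.2) uses windows and compares all pairs of corrupt sets, and a recursive rule of low complexity would be more practical. Finally, we have not addressed second-order terms or unknown dynamics.

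## Appendix

**Proof of Lemma 1.** The statement is invariant under Borel isomorphisms, so we may assume that the state space and each sensor's alphabet are compact metric spaces. We first show that $\mathcal P_n$ is convex and weakly compact, following a standard argument for causal couplings (cf. [23]). The proof for $\mathcal Q_n$ is identical.

Consider a joint law of $(Z_{0:n},X^A_{1:n})$ whose first marginal is the stationary chain. It comes from a strategy if and only if, for each $t$, the reports $X^A_{1:t}$ are conditionally independent of $Z_{0:n}$ given $(Z_0,V^A_{1:t})$. Necessity is clear. For sufficiency, sample each $X_t^A$ from its conditional law given $(Z_0,V^A_{1:t},X^A_{1:t-1})$.

This condition is equivalent to
$$
\mathsf E\Big[a(X^A_{1:t})\big(b(Z_{0:n})-\mathsf E[b(Z_{0:n})\mid Z_0,V^A_{1:t}]\big)\Big]=0
$$
for all continuous $a$ and bounded measurable $b$. Since the law of $Z_{0:n}$ is fixed, these constraints are linear.

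For the same reason, $\mathsf E[a(X^A_{1:n})b(Z_{0:n})]$ is weakly continuous in the joint law for every bounded measurable $b$: approximate $b$ in $L^1$ by continuous functions. The set of admissible joint laws is therefore convex and compact. Applying the same observation to products of continuous functions of $X^A_{1:n}$ and of $Y^{A^c}_{1:n}$, and using the Stone–Weierstrass theorem, we see that the map to $\mathcal L(X_{1:n})$ is continuous. Hence $\mathcal P_n$ is convex and compact.

Now use the variational formula
$$
D(Q\|P)=\sup_{\phi\text{ continuous}}\big\{\mathsf E_Q[\phi]-\mathsf E_P[e^\phi]+1\big\}.
$$
It shows that $D$ is lower semicontinuous, so $D_n$ is attained. The expression in braces is continuous and affine in $(Q,P)$, which ranges over a compact convex set, and it is continuous and concave in $\phi$. By Sion's minimax theorem [24], the minimum over $(Q,P)$ and the supremum over $\phi$ may be interchanged.

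Thus there is a continuous $\phi$ with $\inf_Q\mathsf E_Q[\phi]-c+1>h$, where $c=\sup_P\mathsf E_P[e^\phi]$. Since $\log c\le c-1$, the function $\phi-\log c$ has the required properties. ∎

**Proof of Lemma 2.** Define $q$ by $1/p+2/q=1$, and take $\ell,C$ from (3.1). Put $\Psi_0=1$ and
$$
\Psi_j=\prod_{i\le j}\psi_i^{1/p},\qquad u_j=\mathsf E[\Psi_j\mid Z_{t_j}],\qquad\bar u_j=\mathsf E[\Psi_{j-1}\mid Z_{s_j}].
$$
Then $\bar u_1=1$. For $j\ge2$, the Markov property gives $\bar u_j=\mathsf E[u_{j-1}\mid Z_{s_j}]$, so $\|\bar u_j\|_q\le C\|u_{j-1}\|_{q'}$.

Suppose that $\|\bar u_j\|_q<\infty$, and set $L=\Psi_{j-1}/\bar u_j$. Then $\mathsf E[L\mid Z_{s_j}]=1$, so reweighting by $L$ preserves the law of $(Z_{s_j},Z_{t_j})$. For every nonnegative function $g$ of $Z_{t_j}$, Hölder's inequality under the reweighted measure gives
$$
\mathsf E[u_jg]=\mathsf E\big[L\,\psi_j^{1/p}\,\bar u_j\,g\big]\le(\mathsf E[L\psi_j])^{1/p}\|\bar u_j\|_q\|g\|_q\le\|\bar u_j\|_q\|g\|_q.
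$$
By duality, $\|u_j\|_{q'}\le\|\bar u_j\|_q$. Induction now yields $\mathsf E[\Psi_N]\le\|u_N\|_{q'}\le C^N$. ∎
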